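# The communication cost of secure distributed matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two batches of matrices are secret-shared among $N$ servers so that any $X$ servers learn nothing. Each server sends one message to a user, who must recover the products. For all $N\ge 2X$ we determine the asymptotically minimal total communication over all schemes, linear or not. For $n\times n$ matrices it is $(1+o(1))\frac{3N+X}{N-X}n^2$ symbols per product.

The optimal scheme is nonlinear. It has minimum upload and download rate $\frac{N-X}{N+X}$, which exceeds the best known linear rate $1-2X/N$. With unlimited upload, this rate is optimal for $N=2X$, optimal among algebraic schemes for all $N\ge2X$, and within a factor $1.072$ of optimal among all schemes for all $N\ge 2X$. The general converse rests on an entropy inequality for groups with few conjugacy classes.

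## 1. Introduction

### 1.1 The problem

Let $\mathbf A=(\mathbf A_1,\dots,\mathbf A_S)$ and $\mathbf B=(\mathbf B_1,\dots,\mathbf B_S)$ consist of independent uniform matrices over $\mathbb F_q$, of sizes $L\times K$ and $K\times M$. We assume $K\le\min(L,M)$, which includes square matrices. Put
$$T=K(L+M),\qquad h=T-K^2 .$$
These are the numbers of free parameters in one input pair and in one product. Logarithms and entropies are in base $q$.

Let $1\le X<N$. A **scheme** gives server $i$ finite-valued shares $\alpha_i,\beta_i$ and satisfies the following conditions.

1. *Separate encoding:* $(\mathbf A,\alpha)$ is independent of $(\mathbf B,\beta)$. We call these Alice's and Bob's variables.
2. *Security:* if $|P|\le X$, then $\alpha_P$ is independent of $\mathbf A$, and $\beta_P$ is independent of $\mathbf B$.
3. *Answers:* server $i$ returns a function $\Delta_i$ of $(\alpha_i,\beta_i)$.
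4. *Decoding:* each $\mathbf A_s\mathbf B_s$ can be recovered from $\Delta=(\Delta_1,\dots,\Delta_N)$ with error probability at most $\epsilon$.

The upload and download per product are
$$U=\frac1S\sum_i\big(H(\alpha_i)+H(\beta_i)\big),\qquad D=\frac1S\sum_iH(\Delta_i).$$
For $L=K=M=n$, the **capacity** $\mathcal C(N,X)$ is the supremum of $\limsup n^2/D$ over sequences of schemes with $n\to\infty$ and $\epsilon\to0$. The field, batch size and upload are unrestricted.

### 1.2 Previous results

Chang and Tandon [1] posed the capacity problem for secure distributed matrix multiplication (SDMM). Kakar, Ebadifar and Sezgin [2] achieved rate $1-2X/N$. Jia and Jafar [3] formulated the batch problem. They solved it for $K=1$ and in limits of extremely unbalanced dimensions. For large square matrices, the best bounds I know are
$$\max\Big\{1-\frac{2X}N,\ \frac{N-X}{2N}\Big\}\le\mathcal C(N,X)\le1-\frac XN .$$
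The second lower bound comes from retrieving both inputs.

The upload–download tradeoff was studied in [4], where the upload bound $U\ge\frac N{N-X}T$ appears. The tradeoff can be avoided if servers communicate with one another [5]. Fosli, Ishai, Kolobov and Wootters [6] proved that $1-2X/N$ is optimal for linear homomorphic secret sharing of degree-two polynomials. They also showed that nonlinear compression can beat this rate for the AND of two bits.

Makkonen and Hollanti [7] developed a general theory of linear SDMM. They noted that capacity results are scarce and that nonlinear schemes might do better. Their schemes are included in our model. The recent converses [8, 9] bound the number of servers, and apply only to linear schemes.

### 1.3 New results

Define
$$U^*=\frac{N}{N-X}\,T,\qquad D^*=h+\frac X{N-X}\,T=\frac{Nh+XK^2}{N-X}.$$

**Theorem 1 (scheme).** For every $N>X$, every $q$ and every integer $r\ge0$, there is a fixed-length scheme with $S=N-X$, $\epsilon\le4q^{-r-1}$, and
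$$U\le U^*+O_N(rK+1/\log_2 q),\qquad D\le D^*+O_N(rK+1/\log_2 q).$$
It makes no error on inputs of rank at least $K-r$.

**Theorem 2 (converse for all schemes).** Let $N\ge2X$ and $\delta=(1/K+\epsilon)T$. Every scheme satisfies the following bounds, with absolute implied constants:
$$
\begin{aligned}
\text{(a)}\quad&U\ge U^*-O(\delta),\\
\text{(b)}\quad&D+\frac{N-2X}{N}\,U\ge 2T-K^2-O(\delta),\\
\text{(c)}\quad&D\ge\frac N{N-X}\Big(h+\frac{X}{2(N-X)}K^2\Big)-O(\delta).
\end{aligned}
$$

Part (a) is the known upload bound, allowing errors. The point $(U^*,D^*)$ meets both (a) and (b) with equality. Adding $2X/N$ times (a) to (b), and taking $r=\lfloor\sqrt K\rfloor$ in Theorem 1, gives the main result.

**Corollary (optimal communication).** Fix $N\ge2X$, and let $K\to\infty$ with vanishing error. The minimum of $U+D$ is
$$(1+o(1))\Big(\frac{2N}{N-X}K(L+M)-K^2\Big).$$
Among schemes with $U=(1+o(1))U^*$, the minimum download is $(1+o(1))D^*$.

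For square matrices, Theorem 1 and part (c) give
$$\frac{N-X}{N+X}\le\mathcal C(N,X)\le\frac{2(N-X)^2}{N(2N-X)}\qquad(N\ge2X).\tag{1}$$
In particular,
$$\mathcal C(2X,X)=\tfrac13,$$
where the previous bounds were $1/4$ and $1/2$. With $t=X/N$, the ratio of the two sides of (1) is $2(1-t^2)/(2-t)\le8-4\sqrt3<1.072$.

The remaining gap closes for *algebraic schemes*, those given by rational functions in characteristic zero. They are defined precisely in Section 5.

**Theorem 3 (algebraic schemes).** Let $N\ge2X$. Every algebraic scheme, whatever its upload, has $D\ge D^*-K$. There is an algebraic scheme with $U\le U^*$ and $D\le D^*$.

**Scope.** As in [3], we count only communication. Applying the masks in Theorem 1 itself requires matrix multiplications, so the scheme does not save the user computation. The model of [3] requires zero error and separate sharing of every matrix in a batch. Our converses apply to that model, while our scheme uses joint sharing within a batch and vanishing error. Its security is perfect for every input.

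## 2. The scheme

We use two elementary facts.

**Nullity.** If $\nu$ is the nullity of a uniform $L\times K$ matrix, then $\mathbb E q^\nu=1+(q^K-1)q^{-L}\le2$. Hence
$$\mathbb E\nu\le1,\qquad \Pr(\nu>r)\le2q^{-r-1}.\tag2$$

**Factorization.** Fix a basis for every $K$-dimensional subspace. An $L\times K$ matrix of rank $K$ is uniquely $EA$, where $E$ is the chosen basis matrix of its column space and $A\in GL_K(\mathbb F_q)$. Similarly, a $K\times M$ matrix of rank $K$ is uniquely $BF$. Their product determines, and is determined by, the triple $(E,AB,F)$. Also $q^{K^2}/4\le|GL_K(\mathbb F_q)|\le q^{K^2}$.

The scheme masks by random invertible matrices, a classical device in secure computation [10, 11]. We mask only the outer sides of each product, so Alice and Bob need no common randomness.

**Proof of Theorem 1.**

*Padding.* Alice appends $r$ rows to each $\mathbf A_s$ to obtain rank $K$. If this is impossible, she substitutes a fixed rank-$K$ matrix of the padded size. Bob does the same with columns. By (2), with probability at least $1-4q^{-r-1}$ the padded product contains $\mathbf A_s\mathbf B_s$ as its upper-left block.

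Factor the padded matrices as $E_sA_s$ and $B_sF_s$. Identify the possible values of $E_s$ and $F_s$ with cyclic groups $\mathbb Z_e$ and $\mathbb Z_f$. The inputs now lie in the groups
$$\Gamma_A=\mathbb Z_e\times GL_K(\mathbb F_q),\qquad\Gamma_B=GL_K(\mathbb F_q)\times\mathbb Z_f,$$
and $|\Gamma_A||\Gamma_B|\le q^{T+2rK}$.

*Keys.* Given a finite group $\Gamma$, write $|\Gamma|(N!)^N=\prod_p p^{m_p}$ with all $m_p\ge1$, and put $\Sigma=\prod_p\mathbb F_{p^{m_p}}$. Each of these fields has at least $N$ elements. Choose a uniform word $(k_1,\dots,k_N)\in\Sigma^N$ from the product of $[N,X]$ Reed–Solomon codes over them. Any $X$ keys are independent and uniform, and they determine all the others. A fixed map $\Sigma\to\Gamma$ with equal fibres turns each key into a uniform mask.

Alice does this for $\Gamma_A$, obtaining keys $k_i$ and masks $(e_i,R_i)$. Bob does it independently for $\Gamma_B$, obtaining keys $k_i'$ and masks $(R_i',f_i)$.

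*Messages.* Each server $i\le N-X$ receives
$$\alpha_i=(E_i+e_i,\ R_iA_i),\qquad\beta_i=(B_iR_i',\ F_i+f_i)$$
and returns
$$\Delta_i=(E_i+e_i,\ R_iA_iB_iR_i',\ F_i+f_i).$$
Each of the other $X$ servers receives $\alpha_i=k_i$ and $\beta_i=k_i'$, and returns both. The user reconstructs all keys and removes the masks.

*Security.* Fix the inputs. Any $X$ of Alice's shares use independent uniform keys, so those shares are independent and uniform on their alphabets. The same holds for Bob.

*Cost.* Every server receives at most $T+2rK+O_N(1/\log_2q)$ symbols, and the last $X$ servers return what they receive. Each other answer takes at most $|\Gamma_A||\Gamma_B|/|GL_K(\mathbb F_q)|\le4q^{h+2rK}$ values. Dividing by $S=N-X$ proves the theorem. ∎

## 3. An entropy inequality for noncommutative groups

Products in an abelian group can be downloaded at rate approaching $1-X/N$ by additive secret sharing. A stronger converse must therefore use noncommutativity. We use it through the number $k(G)$ of conjugacy classes of a finite group $G$. Put
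$$g=\log|G|,\qquad\kappa=\log k(G).$$

**Lemma 4.** Let $A,B,A',B'$ be random elements of $G$ with $AB=A'B'$. Put $a=(A,B')$ and $b=(A',B)$. Then
$$H(a\mid b)+H(b\mid a)\le g+\kappa+H(B'\mid A).$$

**Proof.** Let $\hat a=(\hat A,\hat B')$ be a conditionally independent copy of $a$ given $b$. The left side equals
$$H(b,\hat a\mid a)=H(\hat a\mid a)+H(b\mid a,\hat a).$$
Put $u=\hat AA^{-1}$. Then $H(\hat a\mid a)\le H(u)+H(B'\mid A)$.

The equations $AB=A'B'$ and $\hat AB=A'\hat B'$ give
$$u=A'(\hat B'B'^{-1})A'^{-1}.$$
Given $a$ and $\hat a$, this confines $A'$ to a coset of the centralizer $\mathrm{Cen}(u)$, and $A'$ then determines $B$. Thus $H(b\mid a,\hat a)\le\mathbb E\log|\mathrm{Cen}(u)|$. Finally, Jensen's inequality gives
$$H(u)+\mathbb E\log|\mathrm{Cen}(u)|\le\log\sum_{v\in G}|\mathrm{Cen}(v)|=g+\kappa.\qquad∎$$

We will use the following standard inequality. If $V$ and $V'$ are independent given $(t,y)$, then $I(t;V,V'\mid y)\le I(t;V\mid y)+I(t;V'\mid y)$. Equivalently,
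$$H(t\mid y,V,V')\ge H(t\mid y,V)+H(t\mid y,V')-H(t\mid y).\tag3$$

In the next lemma, $x$ and $y$ will be the answers of two sets of servers. Under one conditioning, Alice controls $x$ and Bob controls $y$. Under another, their roles are reversed. We combine the two descriptions using the copy technique of Zhang and Yeung [12].

**Lemma 5.** Let $A,B$ be random elements of $G$, and let $C=AB$. Suppose that

- $(A,x)$ and $(B,y)$ are independent given $Z_1$;
- $(A,y)$ and $(B,x)$ are independent given $Z_2$.

Then
$$H(x,C\mid y)+H(y,C\mid x)+g+\kappa\ \ge\ H(A\mid Z_1)+H(B\mid Z_1)+H(A\mid Z_2)+H(x\mid Z_2).$$

**Proof.** Given $(x,y,C)$, draw $(A',B',Z_2')$ from the conditional law of $(A,B,Z_2)$, independently of $(A,B,Z_1)$. Then $AB=A'B'$. Put $W=(Z_1,Z_2')$, $a=(A,B')$ and $b=(A',B)$.

Apply (3) with $t=(x,C)$, $V=(B,Z_1)$ and $V'=(A',Z_2')$. The two hypotheses give
$$H(t\mid y,V)=H(A,x\mid Z_1),\qquad H(t\mid y,V')=H(B,x\mid Z_2).$$
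Since $(V,V')$ is $(b,W)$ and $C$ is a function of $(a,b)$, the left side of (3) is at most $H(a\mid b,W)+H(x\mid a,W)$. Therefore
$$H(a\mid b,W)+H(x\mid a,W)\ge H(A,x\mid Z_1)+H(B,x\mid Z_2)-H(x,C\mid y).$$
The same argument applies with $t=(y,C)$, conditioning on $x$, and $V=(A,Z_1)$, $V'=(B',Z_2')$. It gives
$$H(b\mid a,W)+H(y\mid b,W)\ge H(B,y\mid Z_1)+H(A,y\mid Z_2)-H(y,C\mid x).$$

By Lemma 4, applied conditionally on $W$, the sum of the two left sides is at most
$$g+\kappa+H(B',x\mid A,W)+H(y\mid b,W).$$
By the chain rule, this is at most
$$g+\kappa+H(x\mid A,Z_1)+H(B\mid x,Z_2)+H(y\mid B,Z_1).$$
Move the last three terms to the other side and use $H(A,y\mid Z_2)\ge H(A\mid Z_2)$. ∎

## 4. Proof of Theorem 2

In this section, $\approx$, $\lesssim$ and $\gtrsim$ allow an additive error $O(S\delta)$. Note that $\delta\ge L+M$. Write $d(I)=\sum_{i\in I}H(\Delta_i)$, and let $\bar Q$ be the complement of a set $Q$ of servers.

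### 4.1 Reduction to a group

By a fixed rule, change $K-\operatorname{rank}\mathbf A_s$ columns of $\mathbf A_s$ to obtain a matrix $\mathbf A_s^\circ$ of rank $K$. Define $\mathbf B_s^\circ$ similarly using rows. By (2), each of
$$\mathbf A_s^\circ-\mathbf A_s,\qquad\mathbf B_s^\circ-\mathbf B_s,\qquad\mathbf A_s^\circ\mathbf B_s^\circ-\mathbf A_s\mathbf B_s$$
has expected rank at most $2$. Each therefore has entropy $O(L+M)$, since it is described by its rank and a rank factorization. Fano's inequality gives $H(\mathbf A_s\mathbf B_s\mid\Delta)\le1+\epsilon T$.

Factor $\mathbf A_s^\circ=E_sA_s$ and $\mathbf B_s^\circ=B_sF_s$. Regard the batches $A$ and $B$ as elements of $G=GL_K(\mathbb F_q)^S$. Put $C=AB$ and $\Omega=(E,F)$. The preceding estimates give
$$H(\Omega,C\mid\Delta)\approx0,\qquad H(E,A)\approx SLK,\qquad H(F,B)\approx SKM.\tag4$$
Counting gives $g\approx SK^2$, $H(E)\lesssim SK(L-K)$ and $H(F)\lesssim SK(M-K)$. Together with (4), these imply
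$$H(A\mid E)\approx H(B\mid F)\approx g,\qquad H(\Omega)+g\approx Sh.\tag5$$

A conjugacy class of $GL_K(\mathbb F_q)$ is determined by its invariant factors. There are at most $2^K$ choices for their degrees, and then at most $q^K$ for their coefficients. Hence $\kappa\le2SK$, so $\kappa\approx0$.

### 4.2 Three inequalities

For disjoint sets $P,Q$ of servers, put
$$x=\Delta_P,\quad y=\Delta_Q,\quad Z_1=(\alpha_Q,\beta_P),\quad Z_2=(\alpha_P,\beta_Q).$$
Alice's and Bob's variables remain independent given $(\Omega,Z_1)$. Under this conditioning, $x$ is a function of Alice's variables and $y$ is a function of Bob's. Given $(\Omega,Z_2)$, the reverse holds. So Lemma 5 applies conditionally on $\Omega$.

Let $Y_Q=(\mathbf A,\alpha,\beta_Q,\Omega)$, which determines $(Z_2,\Omega)$. The lemma gives
$$
\begin{aligned}
&H(x,C\mid y,\Omega)+H(y,C\mid x,\Omega)+g\\
&\qquad\gtrsim H(A\mid\alpha_Q,E)+H(B\mid\beta_P,F)+H(A\mid\alpha_P,E)+H(\Delta_P\mid Y_Q).
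\end{aligned}\tag6
$$

Next, $H(x,C,\Omega\mid y)\lesssim d(\bar Q)$ by (4), and $H(\Omega\mid y)\ge H(\Omega\mid\alpha_Q,\beta_Q)$. Thus
$$H(x,C\mid y,\Omega)\lesssim d(\bar Q)-H(E\mid\alpha_Q)-H(F\mid\beta_Q).\tag7$$
The same holds with $(x,P)$ and $(y,Q)$ interchanged.

Finally, $Y_Q$ determines $\Delta_Q$ and $A$. Since $B=A^{-1}C$, (4) gives $H(B\mid Y_Q,\Delta_{\bar Q})\approx0$. Hence
$$H(\Delta_{\bar Q}\mid Y_Q)\gtrsim H(B\mid Y_Q)=H(B\mid\beta_Q,F).\tag8$$

### 4.3 The bounds

**Part (a).** By independence and (4),
$$H(E,A\mid\alpha)=H(E,A\mid\alpha,\beta,\mathbf B)\approx0.$$
For $|Q|=X$, security then gives $\sum_{i\notin Q}H(\alpha_i)\gtrsim H(E,A\mid\alpha_Q)\approx SLK$. Add the corresponding bound for Bob and average over $Q$. Since $N/(N-X)\le2$, the error remains $O(\delta)$.

**Part (b).** Let $J$ consist of the $N-2X$ servers with the smallest values of $H(\alpha_i)+H(\beta_i)$. Choose $Q$ of size $X$ disjoint from $J$, and put $P=\bar Q$. Then $d(\bar P)+d(\bar Q)=SD$. Substituting (7) and (8) into (6) gives
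$$SD+g\gtrsim H(E,A\mid\alpha_Q)+H(F,B\mid\beta_Q)+H(E,A\mid\alpha_P)+H(F,B\mid\beta_P).$$
By security and (4), the first two terms sum to $ST$ up to the allowed error. Since $|P\setminus J|=X$, the last two satisfy
$$H(E,A\mid\alpha_P)+H(F,B\mid\beta_P)\gtrsim ST-\sum_{i\in J}\big(H(\alpha_i)+H(\beta_i)\big)\ge ST-\frac{N-2X}NSU.$$
As $g\le SK^2$, this proves (b).

**Part (c).** Take $|P|=|Q|=X$, and write $s_Q=d(\bar Q)-Sh$. By security and (5), the right side of (7) is $\approx g+s_Q$. Each of the first three terms on the right of (6) is $\approx g$. Therefore
$$H(\Delta_P\mid Y_Q)\lesssim s_P+s_Q.\tag9$$

We now average, as in converses for private information retrieval [13]. Han's inequality [14, Section 17.6] says that the average of $H(t_P\mid V)$ over the $m$-subsets $P$ of $I$ is at least $\frac m{|I|}H(t_I\mid V)$. By (8), the average of the left side of (9) over $P\subseteq\bar Q$ is therefore $\gtrsim\frac X{N-X}g$. Averaging over $Q$ as well gives
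$$2\Big(\frac{N-X}NSD-Sh\Big)\gtrsim\frac X{N-X}SK^2,$$
which is (c). ∎

## 5. Algebraic schemes with unlimited upload

Let $\Bbbk$ be a field of characteristic zero. Treat the entries of $\mathbf A$ and $\mathbf B$, and two finite tuples of masks $\rho_A,\rho_B$, as independent indeterminates.

For a tuple $t$, let $H(t)$ now denote the transcendence degree of $\Bbbk(t)$ over $\Bbbk$. This is at most the length of $t$. It is monotone and submodular, so (3) and Han's inequality remain valid, with independence meaning additivity of $H$.

An **algebraic scheme** consists of tuples $\alpha_i$ from $\Bbbk(\mathbf A,\rho_A)$, $\beta_i$ from $\Bbbk(\mathbf B,\rho_B)$, and $\Delta_i$ from $\Bbbk(\alpha_i,\beta_i)$. All entries of the products must lie in $\Bbbk(\Delta)$. Security, $U$ and $D$ are defined as in Section 1.1 using this $H$. This class includes the polynomial and cross-subspace-alignment constructions, read over $\Bbbk$, and allows nonlinear operations of any degree.

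Take $A_s$ to be the top $K\times K$ block of $\mathbf A_s$, and $B_s$ the left $K\times K$ block of $\mathbf B_s$. Put $E_s=\mathbf A_sA_s^{-1}$ and $F_s=B_s^{-1}\mathbf B_s$. Run the scheme of Section 2 without padding, masking the free entries of $E_s$ and $F_s$ additively. Let each mask entry for server $i$ be the value at $i$ of its own polynomial of degree less than $X$ with indeterminate coefficients. The masks serve as the keys. The message lengths per product are exactly $U^*$ and $D^*$, which proves the existence part of Theorem 3.

For the converse we need a sharper inequality, which we prove by differentiation.

**Lemma 6.** Let $\mathbb K/k$ be a finitely generated field extension in characteristic zero, and let $H$ be transcendence degree over $k$. Suppose $A,B,A',B'\in GL_K(\mathbb K)^S$ satisfy $AB=A'B'$. Put $a=(A,B')$ and $b=(A',B)$. For any tuples $x,y$ in $\mathbb K$, define
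$$
\begin{aligned}
\Phi&=H(a\mid b)+H(x\mid b)+H(x\mid a)-H(x\mid A)-H(x\mid B'),\\
\Psi&=H(b\mid a)+H(y\mid a)+H(y\mid b)-H(y\mid A')-H(y\mid B).
\end{aligned}
$$
Then $\Phi+\Psi\le2SK^2+2SK$.

**Proof.** Write $[t]$ for the span of the differentials of the entries of $t$. In characteristic zero, $H(t)=\dim[t]$, and enlarging $\mathbb K$ preserves linear independence of differentials. We view differentials as linear forms on the space of $k$-derivations of $\mathbb K$.

*Step 1: eliminate $x$.* Let $c$ be the dimension of $[A]\cap[B']$ modulo $[b]$. The subspaces $X_1=[x]\cap[A]$ and $X_2=[x]\cap[B']$ have codimensions $H(x\mid A)$ and $H(x\mid B')$ in $[x]$. Also
$$H(x\mid a)\le\operatorname{codim}(X_1+X_2),\qquad H(x\mid b)\le\operatorname{codim}(X_1\cap X_2)+c.$$
Adding these gives
$$\Phi\le H(a\mid b)+c.\tag{10}$$

*Step 2: choose a generic relation.* Let $\mathfrak g=M_K(\mathbb K)^S$, with the nondegenerate form $\langle\mu,\nu\rangle=\sum_s\operatorname{tr}(\mu_s\nu_s)$. For a derivation $\partial$, put
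$$
\begin{aligned}
\theta_1&=(\partial A)A^{-1},&\theta_2&=A(\partial B)B^{-1}A^{-1},\\
\theta_3&=(\partial A')A'^{-1},&\theta_4&=A'(\partial B')B'^{-1}A'^{-1}.
\end{aligned}
$$
Differentiating $AB=A'B'$ gives $\theta_1-\theta_4=\theta_3-\theta_2$. Define
$$\mathfrak h_a=\{\theta_1(\partial):\partial b=0\},\qquad\mathfrak h_b=\{\theta_3(\partial):\partial a=0\},$$
$$\Lambda=\{\mu\in\mathfrak g:\langle\mu,\theta_1-\theta_4\rangle=0\text{ for all }\partial\}.$$
If $\partial b=0$, then $\theta_1=\theta_4$. Also $\dim\mathfrak h_a=H(A\mid b)=H(a\mid b)$.

Choose a basis $\lambda_j$ of $\Lambda$ and new indeterminates $t_j$, and put $\lambda=\sum_j t_j\lambda_j$. Replace $\mathbb K$ by the algebraic closure of $\mathbb K(t_1,t_2,\dots)$, extending scalars in all the spaces above. The space $\mathcal E=\{\partial\lambda:\partial\text{ a }k\text{-derivation}\}$ contains $\Lambda$, as the derivations $\partial/\partial t_j$ show.

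Write $\lambda=\gamma J\gamma^{-1}$, where each component of $J$ is in Jordan form. Then
$$\partial\lambda=[(\partial\gamma)\gamma^{-1},\lambda]+\gamma(\partial J)\gamma^{-1},$$
and $\partial J$ is diagonal. Thus $\mathcal E$ has dimension at most $SK$ modulo $[\mathfrak g,\lambda]$. Since $\langle[\mu,\lambda],\xi\rangle=\langle\mu,[\lambda,\xi]\rangle$, it follows that
$$\dim\big\{\langle\mu,\cdot\rangle|_{\mathfrak h_a}:\mu\in\mathcal E\big\}\le\dim[\lambda,\mathfrak h_a]+SK.\tag{11}$$

*Step 3: differentiate the relation.* Let
$$\mathcal P=\big\{(\mu,\nu)\in\mathfrak g^2:\langle\mu,(\partial A)A^{-1}\rangle=\langle\nu,(\partial B')B'^{-1}\rangle\text{ for all }\partial\big\}.$$
This space of relations among the differentials of $a$ has a basis over $k(a)$. It is therefore preserved by entrywise application of any derivation with $\partial a=0$.

Define $m:\mathcal P\to\mathfrak g$ by $m(\mu,\nu)=A'\nu A'^{-1}-\mu$. The condition defining $\mathcal P$ reads $\langle\mu,\theta_1\rangle=\langle A'\nu A'^{-1},\theta_4\rangle$. Hence
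$$m(\mathcal P)\subseteq\mathfrak h_a^\perp,\qquad\ker m=\{(\mu,A'^{-1}\mu A'):\mu\in\Lambda\}.$$
Put $\mathcal P_0=\{(\mu,\nu)\in\mathcal P:\mu\in\mathcal E\}$. This contains $\ker m$.

Apply a derivation with $\partial a=0$ to $(\lambda,A'^{-1}\lambda A')\in\mathcal P$. The result is
$$\Big(\partial\lambda,\ A'^{-1}\big(\partial\lambda+[\lambda,\theta_3(\partial)]\big)A'\Big)\in\mathcal P_0.$$
So $m(\mathcal P_0)\supseteq[\lambda,\mathfrak h_b]$, and
$$\dim(\mathcal P/\mathcal P_0)\le SK^2-H(a\mid b)-\dim[\lambda,\mathfrak h_b].\tag{12}$$

*Step 4: cancel.* The space $[A]\cap[B']$ consists of the forms $\langle\mu,\theta_1\rangle$ with $(\mu,\nu)\in\mathcal P$. Reducing modulo $[b]$ restricts them to derivations with $\partial b=0$. Thus $c$ is the dimension of the space of corresponding functionals $\langle\mu,\cdot\rangle$ on $\mathfrak h_a$. It is at most the sum of the right sides of (11) and (12). By (10),
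$$\Phi\le SK^2+SK+\dim[\lambda,\mathfrak h_a]-\dim[\lambda,\mathfrak h_b].$$
Interchanging $(A,B)$ with $(A',B')$ preserves $\Lambda$ and swaps $\mathfrak h_a$ with $\mathfrak h_b$. So, with the same $\lambda$,
$$\Psi\le SK^2+SK+\dim[\lambda,\mathfrak h_b]-\dim[\lambda,\mathfrak h_a].$$
Adding the two bounds proves the lemma. ∎

**Proof of the converse in Theorem 3.** Put $g=SK^2$, $C=AB$, $\Omega=(E,F)$ and $s_Q=d(\bar Q)-Sh$. The answers determine $(\Omega,C)$, and $H(\Omega)=Sh-g$. For $|Q|=X$, security gives $H(\Omega\mid\Delta_Q)=H(\Omega)$, and hence
$$H(\Delta\mid\Delta_Q,\Omega)\le g+s_Q.$$
From now on, all values of $H$ are conditional on $\Omega$.

Take a primed copy of the whole scheme, algebraically independent of the original over $\Bbbk(\Delta)$. Such a copy is obtained by sending a transcendence basis over $\Bbbk(\Delta)$ to fresh indeterminates and extending the embedding into an algebraic closure. The copy has the same $\Delta$, $\Omega$ and $C$.

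For $|Q|=X$, put
$$V_Q=(\alpha_Q,\beta,B),\qquad V_Q'=(\beta_Q',\alpha',A').$$
Each determines $\Delta_Q$, and they are independent given $\Delta$. By (3),
$$H(\Delta\mid V_Q,V_Q')\ge H(\Delta\mid V_Q)+H(\Delta\mid V_Q')-g-s_Q.\tag{13}$$
Security gives $H(C\mid V_Q)=H(C\mid V_Q')=g$. Consequently,
$$H(\Delta_{\bar Q}\mid V_Q,V_Q')\ge g-s_Q.\tag{14}$$

Now take $P$ of size $X$ disjoint from $Q$, and put
$$x=\Delta_P,\quad y=\Delta_Q,\quad a=(A,B'),\quad b=(A',B),\quad W=(\alpha_Q,\beta_P,\alpha_P',\beta_Q').$$
We have $H(\Delta\mid x,C,V_Q,V_Q')\le H(\Delta\mid x,C,V_Q)$, and $\Delta$ determines $(x,C)$. So (13) implies
$$H(x,C\mid V_Q,V_Q')\ge H(x,C\mid V_Q)+H(x,C\mid V_Q')-g-s_Q.$$
The left side is at most $H(a\mid b,W)+H(x\mid a,W)$, because $(V_Q,V_Q')$ determines $(b,W)$. Separate encoding and security give
$$H(x,C\mid V_Q)=g+H(x\mid A,\alpha_Q,\beta_P)\ge g+H(x\mid A,W).$$
Likewise, $H(x,C\mid V_Q')\ge g+H(x\mid B',W)$.

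Form $\Phi$ and $\Psi$ over the base field $k=\Bbbk(\Omega,W)$. The preceding inequalities show that
$$\Phi\ge g-s_Q+H(x\mid b,W)\ge g-s_Q+H(\Delta_P\mid V_Q,V_Q').$$
Let $s=\frac{N-X}NSD-Sh$ be the average of $s_Q$. By Han's inequality and (14), the average of $\Phi$ over $(P,Q)$ is at least
$$\Big(1+\frac X{N-X}\Big)(g-s)=\frac N{N-X}(g-s).$$
Interchanging the two copies, and $P$ with $Q$, preserves $W$ and exchanges $\Phi$ with $\Psi$. So the average of $\Psi$ obeys the same bound. Lemma 6 now gives
$$\frac N{N-X}(g-s)\le g+SK.$$
Substituting $g$ and $s$ yields $D\ge\frac{Nh+XK^2}{N-X}-K=D^*-K$. ∎

## 6. What remains open

For $N>2X$, I have not determined the download capacity when both unlimited upload and arbitrary nonalgebraic operations are allowed. It lies in the interval (1), and I conjecture that it equals $\frac{N-X}{N+X}$. The missing ingredient is a Shannon-entropy analogue of Lemma 6. The converses here also do not cover $X<N<2X$ or $K>\min(L,M)$.

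## References

1. W.-T. Chang and R. Tandon, *On the capacity of secure distributed matrix multiplication*, arXiv:1806.00469.
2. J. Kakar, S. Ebadifar and A. Sezgin, *On the capacity and straggler-robustness of distributed secure matrix multiplication*, IEEE Access, 2019.
3. Z. Jia and S. A. Jafar, *On the capacity of secure distributed batch matrix multiplication*, IEEE Trans. Inf. Theory, 2021; arXiv:1908.06957.
4. J. Kakar, A. Khristoforov, S. Ebadifar and A. Sezgin, *Uplink-downlink tradeoff in secure distributed matrix multiplication*, arXiv:1910.13849.
5. N. Mital, C. Ling and D. Gündüz, *Secure distributed matrix computation with discrete Fourier transform*, arXiv:2007.03972.
6. I. Fosli, Y. Ishai, V. I. Kolobov and M. Wootters, *On the download rate of homomorphic secret sharing*, arXiv:2111.10126.
7. O. Makkonen and C. Hollanti, *General framework for linear secure distributed matrix multiplication with Byzantine servers*, arXiv:2205.07052.
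8. J. Byrne, R. G. L. D'Oliveira and M. Tait, *Improved degree tables for secure distributed matrix multiplication*, arXiv:2609.06789.
9. R. G. L. D'Oliveira, G. Gaggero, A. Jaramillo Gil, H. H. López, C. Martínez-Reyes and D. Vaghasiya, *Function tables for secure distributed matrix multiplication*, arXiv:2609.08154.
10. J. Kilian, *Founding cryptography on oblivious transfer*, STOC, 1988.
11. J. Bar-Ilan and D. Beaver, *Non-cryptographic fault-tolerant computing in a constant number of rounds of interaction*, PODC, 1989.
12. Z. Zhang and R. W. Yeung, *On characterization of entropy function via information inequalities*, IEEE Trans. Inf. Theory, 1998.
13. H. Sun and S. A. Jafar, *The capacity of robust private information retrieval with colluding databases*, IEEE Trans. Inf. Theory, 2018.
14. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
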